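\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hm}{\mathcal{H}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}

\begin{document}

\title[Branch points of shortest networks]{Branch points of shortest networks in sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions to the Steiner problem obey the $120^\circ$ law in sub-Riemannian manifolds of step 2 and for generic distributions of rank at least 3, and that the law fails in every manifold of rank 2 and dimension at least 4. In Carnot groups of rank 2, the angles at a triple point can fill an open set and a branch point can have arbitrarily many edges.
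\end{abstract}

\maketitle

\section{Introduction}

The Steiner problem asks for the shortest connected set through finitely many given points. In Euclidean space and in Riemannian manifolds its solutions have only one type of branch point: three geodesics meeting at $120^\circ$, see \cite{GP} and \cite{IT}. In normed spaces the angles may change, but strong restrictions remain. At most $m+1$ edges meet at a point if the space has dimension $m$ and a differentiable norm \cite{LM}. In any normed plane, a branch point that is not one of the given points has at most four edges \cite{Sw}.

Solutions also exist in every complete sub-Riemannian manifold, by the metric theory of \cite{AT} and \cite{PS}. They are finite trees whose edges are length-minimizing curves. Much is now known about a single edge. It may be abnormal \cite{Mo,LS}, it has no corners \cite{LeM,HL}, and it need not be smooth \cite{CJM,CLN}. General regularity estimates, with an account of the latest counterexamples, are given in \cite{LL}. None of these results says how the edges meet. As far as we know, the validity of the $120^\circ$ law has not been decided even in the Heisenberg group. The classical proof moves the branch point and differentiates the distance from the neighboring vertices. Along an abnormal edge the distance may fail to be Lipschitz in charts, and this derivative is not available.

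In this paper we show that the obstruction is real, and we identify the edges that can cause it.

Let $(M,\D,g)$ be a smooth connected manifold of dimension $n\geq3$, with a smooth bracket-generating distribution $\D$ of constant rank and a smooth metric $g$ on $\D$. We write $d$ for the sub-Riemannian distance and $\Hm$ for the one-dimensional Hausdorff measure of $d$. The space $\D_j(p)\subset T_pM$ is spanned by the brackets of length at most $j$ of sections of $\D$. A \emph{network} for a finite set $P\subset M$ of \emph{terminals} is a compact connected set $S\supset P$. It is \emph{minimal} if it minimizes $\Hm$ among all networks for $P$.

We say that $M$ satisfies the \emph{$120^\circ$ law} if, in every minimal network, the edges are smooth up to their end-points and any two edges leaving the same vertex form an angle of at least $120^\circ$. A \emph{Goh curve} is a horizontal curve with an abnormal lift annihilating $\D_2$, see Definition \ref{def:goh}. Our first theorem says that only these curves can break the law.

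\begin{theorem}\label{thm:law}
Let $p$ be a vertex of a minimal network in $(M,\D,g)$. The edges at $p$ that are not Goh curves are smooth and form pairwise angles of at least $120^\circ$. There are at most three of them, and if there are three then their unit tangent vectors at $p$ sum to zero.
\end{theorem}

In rank 2 the law is indeed broken, whatever the metric.

\begin{theorem}\label{thm:cross}
Let $\D$ have rank $2$ and let $\D_3(p)\neq\D_2(p)$ at a point $p\in M$. There exist smooth horizontal curves $\g$ and $\zeta$, parameterized by arc-length and crossing orthogonally at $\g(0)=\zeta(0)=p$, such that for all small $\ell>0$ each of the trees
\[
 \g([-\ell,\ell])\cup\zeta([0,\ell])
 \qquad\text{and}\qquad
 \g([-\ell,\ell])\cup\zeta([-\ell,\ell])
\]
is the unique minimal network for its three, respectively four, end-points.
\end{theorem}

Together, the two theorems decide the question in the main classes of sub-Riemannian manifolds.

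\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] The $120^\circ$ law holds in every manifold of step $2$. It also holds, with any metric, for a generic distribution of rank at least $3$.
\item[(ii)] It fails in every manifold of rank $2$ and dimension $n\geq4$. An equiregular manifold of rank $2$ satisfies it if and only if $n=3$.
\item[(iii)] For every $m\geq2$, it fails in some Carnot group of rank $m$ and step $3$.
\end{itemize}
\end{corollary}

One may hope that adding the two right-angled junctions to the classical one gives the complete list in rank 2. Our last two results show that there is no finite list. For $s\geq2$, let $\G_s$ be the space with coordinates $a=(a_1,a_2)\in\R^2$ and $z_{\alpha\beta}\in\R$, where $\alpha,\beta\geq0$ and $\alpha+\beta\leq s-2$, endowed with the orthonormal frame
\begin{equation}\label{eq:Gs}
 X_1=\partial_{a_1},\qquad
 X_2=\partial_{a_2}+\sum_{\alpha+\beta\leq s-2}a_1^{\alpha+1}a_2^\beta\,\partial_{z_{\alpha\beta}}.
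\end{equation}
This is the free metabelian Carnot group of rank 2 and step $s$. In particular, $\G_3$ is the five-dimensional Cartan group. The \emph{lift} of a union of planar segments issuing from $0\in\R^2$ is the union of their horizontal lifts issuing from $0\in\G_s$.

\begin{theorem}\label{thm:tripod}
Let $v_1,v_2,v_3\in\R^2$ be unit vectors with $|v_1+v_2+v_3|\leq 1/40$, and let $\ell_1,\ell_2,\ell_3>0$. The lift to $\G_3$ of the three segments $[0,\ell_iv_i]$ is the unique minimal network for its end-points.
\end{theorem}

\begin{theorem}\label{thm:star}
Let $v_1,\dots,v_k\in\R^2$, $k\geq 2$, be pairwise linearly independent unit vectors. For all $s$ large enough and all $\ell>0$, the lift to $\G_s$ of the $2k$ segments $[0,\pm\ell v_i]$ is the unique minimal network for its end-points.
\end{theorem}

Thus a branch point can have arbitrarily many edges, forming arbitrarily small angles, although the horizontal space is a Euclidean plane.

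Theorem \ref{thm:law} is proved in Section \ref{sec:cut}, after the preliminaries of Section \ref{sec:prelim}. We use the cut-and-correction technique of \cite{LeM} and \cite{HL}. As in \cite{MS}, the correction devices are placed at a fixed distance from the cut, and their parameters are found by linearization.

The other theorems need lower bounds for the length of all competitors. In Section \ref{sec:excess} we sharpen the local minimality theorem of Liu and Sussmann \cite{LS}. A curve that deviates from a regular abnormal arc is longer than the arc by \emph{more} than the width of the deviation. So it does not pay to bend the arc towards other terminals, and this gives Theorem \ref{thm:cross} in Section \ref{sec:cross}. In Section \ref{sec:tripod} we use a linear relation among the end-point equations of three different edges. In Section \ref{sec:star} we deal with many edges, where the difficulty is that one piece of a competitor may serve many pairs of terminals.

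All these bounds use a calibration adapted to the largest deviation of the competitor. For single curves, calibrations of this kind are developed in \cite{CLN}. The forms $F\,dx\pm\sqrt{1-F^2}\,dy$ behind inequality \eqref{eq:CS} are used in \cite{BM} for geodesics in jet spaces.

No analyticity, equiregularity or completeness is assumed in Theorems \ref{thm:law} and \ref{thm:cross}. In Theorem \ref{thm:star} the step has to grow with $k$, see Remark \ref{rem:degree}. We do not classify all the junctions that Goh edges can form, and the constant $1/40$ is not meant to be optimal.

\section{Networks and Goh curves}\label{sec:prelim}

In this section we collect the known facts used in the paper. A $d$-rectifiable curve parameterized by arc-length is horizontal with unit speed, see \cite[Chapter 3]{ABB}. An \emph{arc} is an injective curve of this kind, and we identify it with its image. We need two properties of $\Hm$, for which we refer to \cite{AT} and \cite[2.10.11]{Fe}.

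First, any two points of a compact connected set $S$ with $\Hm(S)<\infty$ are joined by an arc in $S$, and on an arc $\Hm$ is the arc-length measure. Second, for a Borel set $A\subset S$ and a $1$-Lipschitz function $f:A\to\R$ we have
\begin{equation}\label{eq:coarea}
 \int_\R \mathrm{Card}\big(A\cap f^{-1}(t)\big)\,dt\leq \Hm(A).
\end{equation}
If $S'\subsetneq S$ is compact and nonempty, then \eqref{eq:coarea} with $A=S\setminus S'$ and $f=d(\cdot,S')$ gives $\Hm(S')<\Hm(S)$.

Any network of finite length contains a finite tree of arcs through the terminals. Indeed, we can add the terminals one at a time, following an arc from the new terminal until it first meets the tree already built. A minimal network must coincide with this tree. Its \emph{vertices} are the terminals and the branch points, and its \emph{edges} are the arcs between consecutive vertices. Each edge is length-minimizing, since otherwise it could be replaced by a shorter curve.

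Let $\g$ be a horizontal curve, with $\dot\g=\sum_iu_i(t)X_i(\g)$ in a frame $X_1,\dots,X_m$ of $\D$. An \emph{abnormal lift} of $\g$ is a curve of nonzero covectors $\la(t)\in T^*_{\g(t)}M$ that annihilates $\D$ and is transported by the flow of $\sum_iu_i(t)X_i$. This notion is independent of the frame.

\begin{definition}[Goh curve]\label{def:goh}
A horizontal curve $\g$ is a \emph{Goh curve} if it has an abnormal lift such that $\la(t)$ annihilates $\D_2(\g(t))$ for all $t$.
\end{definition}

By a theorem of Agrachev and Sarychev, a length-minimizer parameterized by arc-length is either normal or a Goh curve, see \cite{AS} and \cite[Chapter 12]{ABB}. In the first case it is smooth up to its end-points.

We denote by $\mathrm{e}^{\xi Y}$ the flow of a vector field $Y$. By the ball-box estimate of \cite{NSW}, if $Y=X_i$ or $Y=[X_i,X_j]$ then
\begin{equation}\label{eq:NSW}
 d\big(q,\mathrm{e}^{\xi Y}(q)\big)\leq C|\xi|^{1/2}
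\end{equation}
for small $\xi\in\R$, locally uniformly in $q$.

\section{Cut and correction at a vertex}\label{sec:cut}

In this section we prove Theorem \ref{thm:law}. We start with the cost of correcting an error made near one end of an edge. A more general version of this construction is in \cite[Lemma 2.14]{LL}.

\begin{lemma}\label{lem:corr}
Let $\g:[0,T]\to M$ be a smooth arc that is not a Goh curve, and fix a chart around $\g(0)$. There exist $\tau,C>0$ such that
\[
 d(q,\g(T))\leq T-t+C|q-\g(t)|^{1/2}
\]
whenever $0\leq t\leq\tau$ and $|q-\g(t)|\leq\tau$.
\end{lemma}

\begin{proof}
The arc has a contractible neighborhood, on which we choose an orthonormal frame $X_1,\dots,X_m$. Let $u$ be the control of $\g$, and let $\Phi_{t,t'}$ be the flow of $\sum_iu_iX_i$ from time $t$ to time $t'$. Its trajectories are horizontal with unit speed.

Consider the vectors $d\Phi_{t,T}(Y(\g(t)))$, where $t\in[0,T]$ and $Y$ is one of the fields $X_i$ or $[X_i,X_j]$. They span $T_{\g(T)}M$. Otherwise, a nonzero covector annihilating them could be transported backwards, and $\g$ would be a Goh curve. We choose pairs $(t_1,Y_1),\dots,(t_n,Y_n)$ giving a basis. By continuity, we can assume that $0<t_1<\dots<t_n<T$.

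For $q'$ near $\g(t_1)$ and small $\xi\in\R^n$, let
\[
 \Psi(q',\xi)=\Phi_{t_n,T}\circ \mathrm{e}^{\xi_nY_n}\circ\dots\circ\Phi_{t_1,t_2}\circ\mathrm{e}^{\xi_1Y_1}(q').
\]
We have $\Psi(\g(t_1),0)=\g(T)$, and $\partial_\xi\Psi$ is invertible at this point. By the implicit function theorem, the equation $\Psi(q',\xi)=\g(T)$ has a solution with $|\xi|\leq C|q'-\g(t_1)|$, in a chart around $\g(t_1)$. From \eqref{eq:NSW} we get
\[
 d(q',\g(T))\leq T-t_1+C|q'-\g(t_1)|^{1/2}.
\]
Finally, we take $\tau<t_1$ small and $q'=\Phi_{t,t_1}(q)$. Then $d(q,q')\leq t_1-t$ and $|q'-\g(t_1)|\leq C|q-\g(t)|$, uniformly in $t$.
\end{proof}

A cut of size $\de$ along straight segments would produce an error of order $\de^2$, whose correction costs as much as the cut gains. To lower the error, we use polygons enclosing zero area. Similar curves are used in the Heisenberg group in \cite{PiS}. For a Lipschitz curve $\kappa$ in $\R^m$ starting at $0$, let $I(\kappa)$ be the matrix with entries $\int\kappa_i\,d\kappa_j$.

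\begin{lemma}\label{lem:polygon}
Let $u,v\in\R^m$ be unit vectors and $\e>0$. For all large $K$ there is a polygonal curve $\sigma$ from $0$ to $Kv$ such that $I(\sigma)=\frac12K^2v\otimes v$, the first side of $\sigma$ is $[0,u]$, and the other sides have total length at most $K-\langle u,v\rangle+\e$.
\end{lemma}

\begin{proof}
Write $u=av+u^\perp$ with $a=\langle u,v\rangle$, and let $b=K/(2(K-a))$. We take $\sigma=xv+yu^\perp$, where $(x,y)$ is the planar polygonal curve with vertices
\[
 (0,0),\quad (a,1),\quad (K/2,-b),\quad (K,0).
\]
We have $\int y\,dx=K/4-b(K-a)/2=0$. Since $y$ vanishes at both ends, we also have $\int x\,dy=\int y\,dy=0$. This gives the value of $I(\sigma)$. The last two sides have total length $K-a+O(1/K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Let $\g_i:[0,T_i]\to M$, $i=1,2$, be two edges of a minimal network $S$ that start from $p$ and are not Goh curves. They are normal, and hence smooth. We fix a chart and an orthonormal frame around $p$, and identify $\D(p)$ with $\R^m$. Let $v_i=\dot\g_i(0)$. Assume by contradiction that the angle is less than $120^\circ$, so that $|v_1+v_2|=1+3\e$ with $\e>0$. Let $u=(v_1+v_2)/|v_1+v_2|$. We fix $K$ and the curves $\sigma_i$ given by Lemma \ref{lem:polygon} for the pairs $(u,v_i)$.

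A curve $\kappa$ in $\R^m$ starting at $0$ determines a horizontal curve from $p$ with control $\dot\kappa$. If $\kappa$ has length $O(\de)$ and final point $\bar\kappa$, then by Taylor's formula this horizontal curve ends at
\begin{equation}\label{eq:taylor}
 p+\sum_j\bar\kappa_jX_j(p)+\sum_{j,h}I_{jh}(\kappa)\,(DX_h\,X_j)(p)+O(\de^3).
\end{equation}

Let $\kappa^i$ be the curve corresponding to $\g_i|_{[0,K\de]}$. Since $\dot\kappa^i(t)=v_i+O(t)$, we have
\[
 \kappa^i(K\de)=K\de v_i+O(\de^2),\qquad
 I(\kappa^i)=\tfrac12K^2\de^2v_i\otimes v_i+O(\de^3).
\]
Let $\hat\kappa^i$ be the curve $\de\sigma_i$ followed by the segment from $K\de v_i$ to $\kappa^i(K\de)$. It has the same final point as $\kappa^i$, and $I(\hat\kappa^i)=I(\kappa^i)+O(\de^3)$. By \eqref{eq:taylor}, the corresponding horizontal curve ends at a point $q_i$ with $|q_i-\g_i(K\de)|=O(\de^3)$.

The two new horizontal curves share their first piece. It has length $\de$ and joins $p$ to a point $q$. Lemma \ref{lem:corr} gives
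\[
\begin{split}
 d(q,\g_i(T_i))&\leq d(q,q_i)+d(q_i,\g_i(T_i))\\
 &\leq \de\big(K-\langle u,v_i\rangle+\e\big)+T_i-K\de+O(\de^{3/2}).
\end{split}
\]
We remove from $S$ the interiors of $\g_1$ and $\g_2$. Then we add the piece from $p$ to $q$, and curves from $q$ to the points $\g_i(T_i)$ that realize the distance up to $\de^2$. The result is a network for the same terminals, with length at most
\[
 \Hm(S)+\de\big(1-\langle u,v_1+v_2\rangle+2\e\big)+O(\de^{3/2})
 =\Hm(S)-\e\de+O(\de^{3/2}).
\]
For small $\de$ this contradicts minimality.

If $k$ unit vectors have pairwise scalar products at most $-1/2$, the squared norm of their sum is at most $k-k(k-1)/2$. Hence $k\leq3$, and for $k=3$ the sum is zero.
\end{proof}

\begin{remark}
For a Goh edge in step 3, the same construction gives the exponent $1/3$ in Lemma \ref{lem:corr}. The correction and the gain are then both of order $\de$, and minimality depends on the constants. This is why we keep track of a numerical constant in the next section.
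\end{remark}

\section{Length excess near a regular abnormal curve}\label{sec:excess}

In this section and in the next one, $\D$ has rank 2 and $\D_3(p)\neq\D_2(p)$. We first construct the curve $\g$ and coordinates adapted to it, following \cite{LS}.

Fix a frame $X_1,X_2$ near $p$ and a covector $\la_0\in T_p^*M$ that annihilates $\D_2(p)$ but not $\D_3(p)$. Let $h_i$, $h_{12}$ and $h_{i12}$ be the functions on $T^*M$ obtained by pairing with $X_i$, $[X_1,X_2]$ and $[X_i,[X_1,X_2]]$. Let $\vec h_i$ be the Hamiltonian field of $h_i$. The field $\Xi=h_{212}\vec h_1-h_{112}\vec h_2$ satisfies
\[
 \Xi h_{12}=0,\qquad \Xi h_1=h_{112}h_{12},\qquad \Xi h_2=h_{212}h_{12}.
\]
So $h_1=h_2=h_{12}=0$ along its integral curve through $\la_0$, whose projection has nonzero velocity at $p$. After a reparameterization we obtain a smooth Goh curve $\g$ with unit speed, with $\g(0)=p$ and with a lift $\la$ such that $\la(0)=\la_0$.

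Now choose an orthonormal frame $X,Y$ near $p$ with $\dot\g=X(\g)$. Take a submanifold of dimension $n-2$ through $p$, transversal to $\D(p)$, with coordinates $z\in\R^{n-2}$ centered at $p$. We use the coordinates $(x,y,z)\mapsto\mathrm{e}^{yY}\circ\mathrm{e}^{xX}(z)$. Then $\g(t)=(t,0,0)$ and
\begin{equation}\label{eq:frame}
 Y=\partial_y,\qquad
 X=\partial_x+y\Big(a\,\partial_x+b\,\partial_y+\sum_jc_j\partial_{z_j}\Big),
\end{equation}
for smooth functions $a,b,c_j$.

On $\{y=0\}$ the flow of $X$ is a translation in $x$. Thus $\la(t)=\sum_j\la_jdz_j$ with constant $\la_j$. Let $h=\sum_j\la_jc_j$. Along $\g$ we have
\[
 h=\langle\la,[Y,X]\rangle=0,\qquad 2\partial_yh=\langle\la,[Y,[Y,X]]\rangle .
\]
Differentiating the first identity gives $\langle\la,[X,[Y,X]]\rangle=0$. Since $\la_0$ does not annihilate $\D_3(p)$, we must have $\partial_yh(0)\neq0$. We multiply $\la$ by a constant so that $\partial_yh(0)=1$. Then, near $0$,
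\begin{equation}\label{eq:h}
 |h(x,y,z)-y|\leq C(|x|+|y|)|y|+C|z|.
\end{equation}
Here and below, $C$ denotes constants independent of $\ell$ and of the competing curves.

\begin{lemma}\label{lem:excess}
Let $\ell>0$ be small enough. Let $\eta$ be a horizontal curve from $\g(-\ell)$ to $\g(\ell)$ with length $L\leq4\ell$, and let $\omega=\max_\eta y-\min_\eta y$. Then
\[
 L\geq 2\ell+\Big(\frac{11}{10}-C\ell\Big)\omega .
\]
\end{lemma}

\begin{proof}
The curve stays in the ball of radius $5\ell$ around $p$, where all the coordinates are $O(\ell)$. We parameterize it by arc-length, so that $\dot\eta=uX+vY$ with $u^2+v^2=1$. By \eqref{eq:frame},
\begin{equation}\label{eq:ode}
 \dot x=(1+ya)u,\qquad \dot y=v+ybu,\qquad \dot z_j=yc_ju.
\end{equation}
Unless limits are shown, integrals are over $[0,L]$. Let
\[
 \de=\max_\eta|y|\leq\omega,\qquad E=\int(1-u)\,dt\leq8\ell .
\]
If $\de=0$ the claim follows from $\dot x=u$. So we assume $\de>0$.

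The coordinates $z_j$ vanish at both ends of $\eta$. Hence $\int yhu\,dt=0$ and $|z|\leq C\int|y|\,dt$. By \eqref{eq:h} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:moment}
 \Big|\int y^2u\,dt\Big|\leq C\ell\int y^2dt+C\Big(\int|y|\,dt\Big)^2\leq C\ell\int y^2dt .
\end{equation}
Writing $y^2=y^2(1-u)+y^2u$, we find $\int y^2dt\leq\de^2E+C\ell\int y^2dt$. For small $\ell$ it follows that
\begin{equation}\label{eq:L1}
 \int y^2dt\leq2\de^2E,\qquad \int|y|\,dt\leq(2L\de^2E)^{1/2}\leq8\ell\de .
\end{equation}

For any $F\in[-1,1]$ we have
\begin{equation}\label{eq:CS}
 \sqrt{1-F^2}\,|v|\leq 1-Fu .
\end{equation}
We choose $F=1-2y^2/\de^2$ and integrate. Using \eqref{eq:ode}, \eqref{eq:moment} and \eqref{eq:L1}, we get
\begin{equation}\label{eq:upper}
\begin{split}
 \int\sqrt{1-F^2}\,|\dot y|\,dt
 &\leq E+\frac2{\de^2}\int y^2u\,dt+C\int|y|\,dt\\
 &\leq(1+C\ell)E+C\ell\de .
\end{split}
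\end{equation}

Write $\omega=(1+\sigma)\de$ with $\sigma\in[0,1]$. Up to a sign, the range of $y$ is $[-\sigma\de,\de]$. Since $y$ starts and ends at $0$, it takes every interior value of this interval at least twice. So the left-hand side of \eqref{eq:upper} is at least
\[
\begin{split}
 2\de\int_{-\sigma}^1 2|r|\sqrt{1-r^2}\,dr
 &=\frac43\de\big(2-(1-\sigma^2)^{3/2}\big)\\
 &\geq\frac43\de(1+\sigma^2)\geq\frac{11}{10}\omega .
\end{split}
\]
The last inequality is $40\sigma^2-33\sigma+7\geq0$, which holds because the discriminant is negative. We conclude that $E\geq(\frac{11}{10}-C\ell)\omega$. Finally, the first equation in \eqref{eq:ode} and \eqref{eq:L1} give
\[
 L-2\ell=E-\int yau\,dt\geq E-C\ell\omega. \qedhere
\]
\end{proof}

\section{Minimality of the right-angled junctions}\label{sec:cross}

In this section we prove Theorem \ref{thm:cross} and Corollary \ref{cor:main}. On the hypersurface $\{y=0\}$ we have $Xy=0$ and $Yy=1$. The method of characteristics therefore gives a smooth function $f$ near $p$ with
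\[
 (Xf)^2+(Yf)^2=1,\qquad f=0\ \text{ and }\ Yf=1\ \text{ on }\{y=0\}.
\]
This function is $1$-Lipschitz for $d$ near $p$, and $f=y+O(y^2)$. Let $\zeta$ be the integral curve of $\nabla f=(Xf)X+(Yf)Y$ with $\zeta(0)=p$. It has unit speed, $f(\zeta(t))=t$, and $\dot\zeta(0)=Y(p)$ is orthogonal to $\dot\g(0)$.

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Let $\ell'\in\{0,\ell\}$ and $S_0=\g([-\ell,\ell])\cup\zeta([-\ell',\ell])$. Let $S$ be a network for the end-points of $S_0$ with
\[
 \Hm(S)\leq\Hm(S_0)=3\ell+\ell'.
\]
We have to show that $S=S_0$.

The set $S$ lies within distance $5\ell$ of $p$. It contains an arc $\eta$ from $\g(-\ell)$ to $\g(\ell)$, to which Lemma \ref{lem:excess} applies. The interval $f(S)$ contains $[-\ell',\ell]$, while the interval $f(\eta)$ has length at most $(1+C\ell)\omega$. By \eqref{eq:coarea},
\[
 \Hm(S\setminus\eta)\geq\ell+\ell'-(1+C\ell)\omega .
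\]
Adding the estimate of Lemma \ref{lem:excess}, we obtain
\[
 \Hm(S)\geq3\ell+\ell'+\Big(\frac1{10}-C\ell\Big)\omega .
\]
For small $\ell$ this forces $\omega=0$. By \eqref{eq:ode}, both $y$ and $z$ then vanish on $\eta$, and so $\eta=\g([-\ell,\ell])$.

By \eqref{eq:coarea} again, the parts of $S$ in $\{f>0\}$ and $\{f<0\}$ have length at least $\ell$ and $\ell'$. They are disjoint from $\eta$, so these are their exact lengths. Follow an arc in $S$ from $\zeta(\ell)$ until it first meets $\{f=0\}$. Its length is at most $\ell$, and $f$ decreases by $\ell$ along it. Thus it is an integral curve of $-\nabla f$, and it coincides with $\zeta([0,\ell])$. When $\ell'=\ell$, the same argument applies to $\zeta(-\ell)$. Hence $S\supset S_0$, and $S=S_0$ because the lengths agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) In step 2 there are no Goh curves. The distributions of a given rank $m\geq3$ without nonconstant Goh curves contain an open dense set in the Whitney $C^\infty$ topology, by \cite[Corollary 2.5]{CJT}. In both cases Theorem \ref{thm:law} applies to all edges.

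(ii) Take an open set where $\D_2$ has constant rank, which is at most $3$. If $\D_3=\D_2$ on this set, then all the brackets take values in $\D_2$ there. This is impossible when $n\geq4$, so Theorem \ref{thm:cross} applies at some point. An equiregular distribution of rank 2 in dimension 3 has step 2, and is covered by (i).

(iii) Consider the product $\G_3\times\R^{m-2}$. The factor $\G_3$ is isometrically embedded and the projection onto it is $1$-Lipschitz. So the minimal networks of $\G_3$ given by Theorem \ref{thm:cross} remain minimal in the product.
\end{proof}

\section{Unbalanced tripods in the Cartan group}\label{sec:tripod}

We now work in the groups $\G_s$. The projection $\pi:\G_s\to\R^2$, $\pi(a,z)=a$, preserves the speed of horizontal curves. A planar $1$-form with polynomial coefficients of degree at most $s-1$ is the sum of an exact form and a linear combination of the forms $a_1^{\alpha+1}a_2^\beta\,da_2$ with $\alpha+\beta\leq s-2$. By \eqref{eq:Gs}, we obtain the following form of the end-point equations.

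\begin{lemma}\label{lem:forms}
Let $\theta$ be a $1$-form on $\R^2$ with polynomial coefficients of degree at most $s-1$. For a horizontal curve $\eta$ in $\G_s$, the integral of $\theta$ along $\pi\circ\eta$ depends only on the end-points of $\eta$.
\end{lemma}

For a unit vector $v_i\in\R^2$ we use the rotated coordinates
\[
 x_i(a)=\langle a,v_i\rangle,\qquad y_i(a)=\langle a,v_i^\perp\rangle,
\]
where $v_i^\perp$ is $v_i$ rotated by $90^\circ$ counterclockwise.

\begin{proof}[Proof of Theorem \ref{thm:tripod}]
For $i\neq j$ the number $|v_i+v_j|$ differs from $1$ by at most $1/40$. Hence the three angles between the vectors lie between $110^\circ$ and $130^\circ$, and their sum is $360^\circ$. We have $\sum_ic_iv_i=0$, where $c_i$ is proportional to the sine of the angle opposite to $v_i$. Since $\sin130^\circ/\sin110^\circ>4/5$, we can take $4/5\leq c_i\leq1$. Moreover, every direction is within $35^\circ$ of one of the vectors $\pm v_i^\perp$, and so
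\begin{equation}\label{eq:45}
 \max_i|y_i(a)|\geq\tfrac45|a|,\qquad a\in\R^2.
\end{equation}
From $\sum_ic_iy_i=0$ it follows that the form $\sum_ic_iy_i^2dx_i$ is closed. Integrating along rays, we find that it equals $dQ$, with $Q=\frac13\sum_ic_ix_iy_i^2$.

Let $S$ be a network for the three end-points with $\Hm(S)\leq\ell_1+\ell_2+\ell_3$. It contains three arcs, possibly constant, that join a point $q$ to the terminals and meet only at $q$. Let $\kappa_i$ be their projections and let $a=\pi(q)$. With $E_i=\int_{\kappa_i}(1-\dot x_i)\,dt\geq0$, we have
\begin{equation}\label{eq:tripodlength}
 \Hm(S)\geq\sum_i\ell_i-\langle a,v_1+v_2+v_3\rangle+\sum_iE_i .
\end{equation}

Let $\kappa_0$ be the projection of any horizontal curve from $0$ to $q$. The form $y_i^2dx_i$ vanishes on $[0,\ell_iv_i]$. By Lemma \ref{lem:forms}, its integrals along $\kappa_0$ and $\kappa_i$ are opposite. Summing with the weights $c_i$, we eliminate $\kappa_0$:
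\begin{equation}\label{eq:relation}
 \sum_ic_i\int_{\kappa_i}y_i^2dx_i=-Q(a).
\end{equation}

Assume that $a\neq0$. Let $\de_i=\max_{\kappa_i}|y_i|$ and $\de=\max_i\de_i$. Then $\de\geq\frac45|a|$ by \eqref{eq:45}, and $|Q(a)|\leq|a|\de^2$. We apply \eqref{eq:CS} along $\kappa_i$ with $(u,v)=(\dot x_i,\dot y_i)$ and $F=1-\mu^2y_i^2/\de^2$, where $\mu=4/25$. We have $\sqrt{1-F^2}\geq\mu|y_i|/\de$, and $y_i$ vanishes at the end of $\kappa_i$. Therefore
\[
 E_i+\frac{\mu^2}{\de^2}\int_{\kappa_i}y_i^2dx_i
 \geq\frac\mu\de\int_{\kappa_i}|y_i\dot y_i|\,dt\geq\frac{\mu\de_i^2}{2\de}.
\]
We multiply by $c_i$, sum, and use \eqref{eq:relation}. This gives
\[
 \sum_iE_i\geq\frac25\mu\de-\mu^2|a|\geq\Big(\frac8{25}\mu-\mu^2\Big)|a|=\frac{16}{625}|a|>\frac{|a|}{40}.
\]
By \eqref{eq:tripodlength} we get $\Hm(S)>\sum_i\ell_i$, a contradiction.

So $a=0$, and \eqref{eq:tripodlength} forces $E_i=0$ for all $i$. Each $\kappa_i$ is then the segment $[0,\ell_iv_i]$, and its lift is determined by its final point. Thus $S$ contains the lifted tripod, and coincides with it.
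\end{proof}

\section{Minimality of stars with many edges}\label{sec:star}

In this section we prove Theorem \ref{thm:star}. We calibrate each of the $k$ lines by a $1$-form. To prevent a piece of the competitor from being counted several times, the forms must be concentrated in disjoint cones. We obtain this from a polynomial that decays logarithmically.

For an integer $N\geq1$, let $H_N=\sum_{j=1}^N1/j$ and $\e=2/H_N$. Notice that $\e\to0$ as $N\to\infty$. We define
\[
 f(y)=\frac1{H_N}\sum_{j=1}^N\frac{(1-y^2)^j}{j}\quad\text{for }|y|\leq1,
 \qquad f(y)=0\quad\text{for }|y|\geq1 .
\]
The function $f$ is even and nonincreasing in $|y|$, with $f(0)=1$.

\begin{lemma}\label{lem:calib}
Let $R\geq1$ and $2R^2\e\leq1$. On the strip $\{|y|\leq1\}\subset\R^2$ there is a $C^1$ function $\varphi$ with $|\varphi|\leq R\e$ such that the form
\[
 \theta=f(y)\,dx-d\varphi=A\,dx+B\,dy
\]
has the following properties:
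\begin{itemize}
\item[(i)] $|\theta|\leq1$ and $|B|\leq R\e$;
\item[(ii)] $0\leq A\leq\e\log(1/|y|)$, and $A=0$ where $|x|\leq R|y|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=1-y^2\in[0,1]$. Summing a geometric series gives $yf'(y)=-\e(1-r^N)$. The sequence $(1-r^j)/j$ is nonincreasing, so that $1-f(y)\geq(1-r^N)/H_N$. Hence
\begin{equation}\label{eq:f}
 |yf'(y)|\leq\e\qquad\text{and}\qquad|yf'(y)|\leq2(1-f(y)).
\end{equation}
Since $f(1)=0$, the first bound implies $f(y)\leq\e\log(1/|y|)$ and $\int_0^1f\leq\e$. Let
\[
 \varphi(x,y)=\int_0^xf\big(\max\{|y|,|t|/R\}\big)\,dt .
\]
Then $|\varphi|\leq R\e$. The partial derivatives of $\varphi$ are continuous on the strip, and
\[
\begin{split}
 A&=f(y)-f\big(\max\{|y|,|x|/R\}\big),\\
 B&=-f'(y)\,\mathrm{sgn}(x)\min\{|x|,R|y|\}.
\end{split}
\]
In particular, $0\leq A\leq f(y)$ and $|B|\leq R|yf'(y)|$. This gives (ii) and the bound on $B$. By \eqref{eq:f},
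\[
 |\theta|^2\leq f^2+2R^2\e(1-f)\leq f^2+1-f\leq1. \qedhere
\]
\end{proof}

We fix the parameters. Choose $R\geq1$ such that the double cones
\[
 K_i=\{R|y_i|\leq|x_i|\},\qquad i=1,\dots,k,
\]
meet pairwise only at $0$. For $t>0$ we have
\begin{equation}\label{eq:cone}
 |y_i(a)|\leq t\ \text{ and }\ |a|\geq2Rt\quad\Longrightarrow\quad a\in K_i\setminus\{0\}.
\end{equation}
Let $\rho=1/(8R(2k+1))$. We choose $N$ so large that
\begin{equation}\label{eq:N}
 12k^2R^2\e<\rho\qquad\text{and}\qquad k\e\big(R+\log(1/\rho)\big)\leq\frac12,
\end{equation}
and we take any $s\geq2N+1$. These choices do not depend on $\ell$. We denote by $\Lambda\subset\R^2$ the union of the lines $\R v_i$.

Let $S$ be a network for the $2k$ end-points of the lifted star, with $\Hm(S)\leq2k\ell$. For each $i$ it contains an arc $\eta_i$ from the terminal over $-\ell v_i$ to the terminal over $\ell v_i$. Let
\[
 \kappa_i=\pi\circ\eta_i,\qquad \de=\max_i\max_{\kappa_i}|y_i|.
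\]
If $\de=0$, each $\kappa_i$ stays in the line $\R v_i$ and $\eta_i$ is the lift of $[-\ell v_i,\ell v_i]$. Then $S$ contains the lifted star, and coincides with it. It remains to exclude the case $\de>0$.

The dilation $(a,z_{\alpha\beta})\mapsto(ra,r^{\alpha+\beta+2}z_{\alpha\beta})$ multiplies lengths by $r$. So, after changing $\ell$, we assume from now on that $\de=1$.

\begin{lemma}\label{lem:confine}
The curves $\kappa_1,\dots,\kappa_k$ stay within distance $2\rho$ of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\theta_i=A_i\,dx_i+B_i\,dy_i$ be the form of Lemma \ref{lem:calib} in the coordinates $(x_i,y_i)$. Along $\kappa_i$ we have $|y_i|\leq1$, and there $f$ is a polynomial of degree $2N\leq s-1$. By Lemma \ref{lem:forms}, the integral of $f(y_i)\,dx_i$ along $\kappa_i$ is the same as along the segment, namely $2\ell$. Hence $\int_{\kappa_i}\theta_i\geq2\ell-2R\e$. Define
\[
 \Theta(q)=\sum_{i\,:\,q\in\eta_i}|\theta_i(\pi(q))|,\qquad q\in S.
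\]
Since the curves $\eta_i$ are injective, we have
\begin{equation}\label{eq:Theta}
 \int_S\Theta\,d\Hm\geq2k\ell-2kR\e .
\end{equation}

We bound $\Theta$ from above. Consider the sets
\[
\begin{split}
 W&=\{q\in S:|\pi(q)|\leq2R\},\\
 Z&=\{q\in S:\mathrm{dist}(\pi(q),\Lambda)\geq\rho\}.
\end{split}
\]
By \eqref{eq:cone} with $t=1$, the sets $\eta_i\setminus W$ are pairwise disjoint. So $\Theta\leq1$ outside $W$. At any point, at most one of the functions $A_i$ is nonzero, and so $\Theta\leq1+kR\e$ on $W$. By Lemma \ref{lem:calib} and \eqref{eq:N}, we have $\Theta\leq1/2$ on $Z$.

Along $\eta_i$ the coordinate $x_i$ takes all values in $[-\ell,\ell]$, while $|x_i|\leq2R$ on $W$. Thus $\Hm(\eta_i\setminus W)\geq2\ell-4R$. Summing over $i$ and using $\Hm(S)\leq2k\ell$, we find $\Hm(W)\leq4kR$. It follows that
\[
 \int_S\Theta\,d\Hm\leq2k\ell+4k^2R^2\e-\frac12\Hm(Z).
\]
Comparing with \eqref{eq:Theta}, we get $\Hm(Z)\leq12k^2R^2\e<\rho$. Each $\kappa_i$ starts on $\Lambda$. If it reached distance $2\rho$ from $\Lambda$, then $Z$ would contain a subarc of $\eta_i$ of length at least $\rho$.
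\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
We derive a contradiction from $\de=1$. Let $r_0=4R\rho$, so that $(2k+1)r_0=1/2$. The set $\bigcup_iK_i\setminus\{0\}$ has $2k$ connected components, which we call sectors. By Lemma \ref{lem:confine} and \eqref{eq:cone} with $t=2\rho$, every point of $\kappa_i$ with $|a|\geq r_0$ lies in a sector. So $\kappa_i$ cannot leave a sector as long as $|a|\geq r_0$. Let $\nu(r)$ be the number of points $q\in S$ with $|\pi(q)|=r$.

Let $r_0<r<\ell$. The two ends of $\kappa_i$ lie in different sectors. Starting from either end, the curve must therefore reach the circle $|a|=r_0$ inside the sector of that end. Hence $S$ has a point over the circle $|a|=r$ in each of the $2k$ sectors.

Since $\de=1$, some arc $\eta_i$ contains a point $q$ with $|y_i(\pi(q))|=1$. In particular $|\pi(q)|\geq1$. By Lemma \ref{lem:confine}, we have $|y_j(\pi(q))|\leq2\rho<1$ for some $j$, and necessarily $j\neq i$. By \eqref{eq:cone}, $\pi(q)$ lies in a sector $\Sigma\subset K_j$. Neither end of $\kappa_i$ lies in $\Sigma$. Following $\eta_i$ from $q$ in both directions, we obtain two subarcs that meet only at $q$ and whose projections reach the circle $|a|=r_0$ inside $\Sigma$. So for $r_0<r<1$ the set $S$ has at least two points over the circle $|a|=r$ in the sector $\Sigma$.

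We have proved that $\nu\geq2k\,\mathbf 1_{(r_0,\ell)}+\mathbf 1_{(r_0,1)}$, where the first interval may be empty. By \eqref{eq:coarea},
\[
 \Hm(S)\geq2k(\ell-r_0)+1-r_0=2k\ell+\frac12 .
\]
This contradicts $\Hm(S)\leq2k\ell$. Hence $\de=0$, and $S$ is the lifted star.
\end{proof}

\begin{remark}\label{rem:degree}
In a fixed Carnot group the number of edges at a vertex is bounded. If $\g_1$ and $\g_2$ are edges leaving the same vertex, then $d(\g_1(r),\g_2(r))\geq r$ for small $r$. Otherwise, we could replace $\g_2((0,r))$ with a shorter curve joining these two points. After a translation and a dilation, the edges thus give a $1$-separated subset of the unit sphere, which is compact. So no single value of $s$ works for all $k$ in Theorem \ref{thm:star}.
\end{remark}

\end{document}
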